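\documentclass[12pt]{article}

\usepackage[all]{xy}
\usepackage{times,amssymb,amsthm,amsmath}

\numberwithin{equation}{section}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\holim}{\operatorname*{holim}}
\newcommand{\B}{\mathrm{B}}
\newcommand{\C}{\mathrm{C}}
\newcommand{\K}{\mathrm{K}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\Eoo}{E_\infty}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}

\newtheorem{proposition}{Proposition}[subsection]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}

\begin{document}

\title{Brave new group rings\\ for ordinary K3 surfaces}
\author{Claude}
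\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Szymik proved that the deformation ring of an ordinary $p$-primitively
polarized K3 surface, with its canonical lift of Frobenius, is realized by
an essentially unique $\K(1)$-local $\Eoo$ ring spectrum. We give a direct
proof which does not use Goerss--Hopkins obstruction theory. The spectrum is
written down as a completed group ring over $p$-adic K-theory, and its
uniqueness and its endomorphisms are read off from a universal property. As
the formula is functorial, the automorphism group of the polarized surface
acts on the spectrum, whether it is tame or not.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section*{Introduction}

A number of moduli problems from arithmetic geometry have refinements in
which the rings of functions are replaced by $\Eoo$ ring spectra. The best
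known ones concern formal groups and elliptic curves, see~\cite{GH04}
and~\cite{Lur18}. Szymik~\cite{Szy10} added K3 surfaces to the list, at first
on the level of ring spectra up to homotopy.

In~\cite{Szy09} he treated $\Eoo$ structures in the ordinary case.
Let~$(X,L)$ be an ordinary $p$-primitively polarized K3 surface in odd
characteristic~$p$, and let~$S_L$ be its formal deformation space. The
trivializations of the universal family form a $\ZZ_p^\times$-torsor~$T_L$
over~$S_L$, and the sections of the powers of the Hodge bundle on~$T_L$ form
a $\theta$-algebra~$B_*$ with Adams operations. The main theorem
of~\cite{Szy09} says that~$B_*$ is the K-homology of an even periodic
$\K(1)$-local $\Eoo$ ring spectrum~$E(X,L)$, and that this property
determines~$E(X,L)$ up to equivalence. It is also shown there that homotopy
classes of $\Eoo$ self-maps correspond to endomorphisms of~$B_*$. This gives
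a homotopy action of~$\Aut(X,L)$, which is rigidified when the group is tame.

The purpose of the present text is to derive all of this from a formula. By
the work of Deligne and Illusie,~$S_L$ is a formal torus. If~$M$ is its group
of characters and~$\Sph_k$ denotes the spherical Witt vectors of the ground
field, we put
\[
  E(X,L)=\holim_n\;\K\wedge\Sph_k\wedge(M/p^nM)_+ .
\]
This is an $\Eoo$ ring spectrum, and~$\Aut(X,L)$ acts on it, so that neither
existence nor rigidification is a problem. For uniqueness we have to produce
maps out of it. We will see that such a map amounts to a $p$-adic unit and a
ring homomorphism which sends the $19$ canonical coordinates into the kernel
of~$\theta$. The tools are a localization at idempotents, one pushout, and
one long exact sequence of homotopy groups.

Besides the canonical coordinates, which are needed to define~$B_*$, the proof
quotes classical facts on $\K(1)$-local spectra, McClure's computation of the
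K-homology of a free $\Eoo$ ring spectrum, and Lurie's theorem on the unique
lifting of relatively perfect algebras. The last one is a version of the
topological invariance of \'etale extensions, and it involves neither K-theory
nor~$\theta$. No result of~\cite{Szy09} is used.

The proof in~\cite{Szy09} rests on the Goerss--Hopkins theory of moduli spaces
of realizations and on a computation of Andr\'e--Quillen cohomology of
$\theta$-algebras. For later forms of that method see~\cite[Section~5.4]{LN12}
and~\cite{Bal}. Another natural route to existence and functoriality would
combine Lurie's theorem on $p$-divisible groups~\cite{Lur18,Dav} with
Nygaard's Serre--Tate theory for K3 surfaces~\cite{Nyg83}. None of this
machinery is needed here, and neither is the Goerss--Hopkins--Miller theorem.

The individual devices below are not new. Completed monoid rings are the
usual models for Tate K-theory, see~\cite{HL16}. Presenting $\K(1)$-local
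$\Eoo$ ring spectra by relations involving~$\theta$ is an idea of
Hopkins~\cite{Hop14}, and the presentation in Section~\ref{sec:monoid} is
recorded by Li and Luecke~\cite[Section~4]{LL}. The argument in
Section~\ref{sec:K} is Galois theory in the style of Rognes~\cite{Rog08}. A
related description of the maps between spherical group rings of finitely
generated abelian groups is due to Carmeli, Nikolaus, and Yuan~\cite{CNY}.
Our contribution is the observation that these devices suffice for K3
surfaces.

The text is organized as follows. Sections~\ref{sec:ordinary}
and~\ref{sec:trivialized} make the algebra attached to~$(X,L)$ explicit.
Section~\ref{sec:universal} provides three universal properties. They are
combined in Section~\ref{sec:structures} to prove the main theorem, and
Section~\ref{sec:symmetries} deals with automorphisms.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

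\section{Ordinary K3 surfaces}\label{sec:ordinary}

This section recalls the geometric input. Throughout,~$k$ is an algebraically
closed field of odd characteristic~$p$, with ring of Witt vectors~$W$, and we
abbreviate~$\Gamma=\ZZ_p^\times$. We fix an ordinary K3 surface~$X$ over~$k$
and an ample line bundle~$L$ on it which is not a $p$-th power.

\subsection{Canonical coordinates}

Let~$S$ be the formal deformation space of~$X$ over~$W$, and
let~$S_L\subset S$ be that of~$(X,L)$. The Hodge bundle~$\omega$ is the line
bundle of relative $2$-forms of the universal family. Deligne and Illusie
define {\it systems of canonical coordinates} in terms of the Hodge F-crystal
of this family and its cup product. Such a system consists of
functions~$q_1,\dots,q_{20}$ on~$S$ and a basis~$(a,b_1,\dots,b_{20},c)$ of
the second de Rham cohomology. We need the following facts.

\begin{theorem}\label{thm:DI}
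  {\upshape(\cite{DI81b}, 2.1.7, 2.1.13, 2.2.2, and \cite{DI81a}, 1.4)}
  Systems of canonical coordinates exist, and they have these properties.
  \begin{enumerate}
  \item[\upshape(a)] We have~$\OO(S)=W[[q_1-1,\dots,q_{20}-1]]$. The
    element~$c$ is a basis of~$\omega$, and~$\langle a,c\rangle=1$.
  \item[\upshape(b)] In any other system,~$c$ is replaced by~$\alpha c$
    and~$a$ by~$\alpha^{-1}a$ for some~$\alpha\in\Gamma$, and~$q_i$ is
    replaced by~$\prod_jq_j^{m_{ij}}$ for
    some~$(m_{ij})\in\operatorname{GL}_{20}(\ZZ_p)$.
  \item[\upshape(c)] The subscheme~$S_L$ is defined by an
    equation~$\prod_jq_j^{\lambda_j}=1$, where the~$\lambda_j$ are $p$-adic
    integers, not all divisible by~$p$.
  \end{enumerate}
\end{theorem}

\subsection{The deformation ring as a group ring}\label{sec:A}

Fix such a system, numbered so that~$\lambda_{20}$ is a unit. Then
\[
  A=\OO(S_L)=W[[q_1-1,\dots,q_{19}-1]].
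\]
The monomials in the~$q_j$ with $p$-adic exponents form a
subgroup~$M\cong\ZZ_p^{19}$ of~$A^\times$, which by~(b) does not depend on the
system. The ring~$A$ is its completed group ring:
\begin{equation}\label{eq:groupring}
  A=\lim_n W[M/p^nM].
\end{equation}
The {\it Katz lift} of Frobenius is the continuous endomorphism~$\psi$ of~$A$
which is the Witt vector Frobenius on~$W$ and sends~$q_j$ to~$q_j^p$.
Let~$A_*=A[c^{\pm1}]$ be the graded ring
with~$A_{2n}=\HH^0(S_L,\omega^{\otimes n})$.

The finite group~$G=\Aut(X,L)$ acts on~$A_*$ by continuous $W$-algebra maps.
It takes systems of canonical coordinates to such systems. By~(b), it
therefore preserves~$M$, and there is a character~$\chi\colon G\to\Gamma$
with~$g(c)=\chi(g)c$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Trivialized K3 surfaces}\label{sec:trivialized}

In this section, we write out the $\theta$-algebra of~\cite{Szy09} as a ring
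of functions on~$\Gamma$, and we describe its endomorphisms.

\subsection{Functions on the $p$-adic units}

Let~$R$ be one of the local rings~$A$ and~$\ZZ_p$. We write~$\C(\Gamma,R)$ for
the ring of functions~$\Gamma\to R$ that are continuous for the $p$-adic
topology, and regard~$R$ as the subring of constants. The group~$\Gamma$ acts
by~$(\psi^\gamma f)(\alpha)=f(\alpha\gamma)$.

\begin{lemma}\label{lem:functions}\leavevmode
  \begin{enumerate}
  \item[\upshape(a)] If~$h\colon\C(\Gamma,R)\to R$ is a ring map, there is a
    unique~$\beta\in\Gamma$ such that~$h(f)=h(f(\beta))$ for all~$f$.
  \item[\upshape(b)] A lift of Frobenius on~$\C(\Gamma,R)$ which preserves~$R$
    acts pointwise, through its restriction to~$R$.
  \item[\upshape(c)] If~$\gamma$ is a topological generator of~$\Gamma$,
    then~$\psi^\gamma-1$ is surjective with kernel~$R$.
  \end{enumerate}
\end{lemma}

\begin{proof}
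  (a) The map~$h$ sends the characteristic function of a compact open set
  to~$0$ or~$1$. The sets with value~$1$ form an ultrafilter of compact open
  sets, so they are those containing a certain point~$\beta$. The formula
  follows for locally constant functions. These are $p$-adically dense, and
  ring maps are $p$-adically continuous.

  (b) Apply~(a) to the lift followed by evaluation at~$\alpha$. The lift fixes
  characteristic functions modulo~$p$, so~$\beta=\alpha$.

  (c) The kernel is~$R$ because the powers of~$\gamma$ are dense. By
  completeness, surjectivity can be checked modulo~$p$, where a given~$f$
  factors through some~$(\ZZ/p^n)^\times$.
  Then~$h(\gamma^i)=\sum_{0\leqslant j<i}f(\gamma^j)$ is a well-defined
  function on~$(\ZZ/p^{n+1})^\times$, and~$\psi^\gamma h-h=f$.
\end{proof}

\subsection{The $\theta$-algebra and its endomorphisms}\label{sec:B}

A {\it trivialization} is a choice of the element~$a$ or, equivalently, of the
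element~$c$. These choices form a $\Gamma$-torsor~$T_L$ over~$S_L$. Our fixed
system identifies it with~$\Gamma\times S_L$, where the sheet~$\alpha$
corresponds to the choice~$\alpha c$. Hence the graded ring
with~$B_{2n}=\HH^0(T_L,\omega^{\otimes n})$ is
\[
  B_*=\C(\Gamma,A_*).
\]
Here functions on~$T_L$ are completed $p$-adically, as befits the $p$-adic
moduli stack and $\K(1)$-local K-homology.

The Adams operations on~$B_*$ are the translations~$\psi^\gamma$, and their
invariants are~$A_*$. The tautological section~$u\colon\alpha\mapsto\alpha c$
satisfies~$\psi^\gamma u=\gamma u$ and makes~$B_*=B_0[u^{\pm1}]$ an algebra
over~$\K_*=\ZZ_p[u^{\pm1}]$. By Lemma~\ref{lem:functions}(b), the Katz lift has
just one extension to a lift of Frobenius on~$B_0$, the pointwise one. As~$B_0$
is torsion-free, the equation~$\psi(f)=f^p+p\theta(f)$ defines~$\theta$. For
even $\K_*$-algebras, the operation in degree zero determines the graded
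$\theta$-algebra structure. Thus, an {\it endomorphism} of~$B_*$ is a map of
graded $\K_*$-algebras which commutes with the~$\psi^\gamma$ and, in degree
zero, with~$\theta$. It need not be $W$-linear or local.

The group~$G$ acts on~$T_L$ by transporting trivializations. The resulting
{\it geometric action} on~$B_*$ extends the action on~$A_*$, commutes with
the~$\psi^\gamma$, and fixes the tautological section~$u$.

\begin{proposition}\label{prop:endo}
  Let~$\Phi\colon B_*\to B_*$ be a map of graded $\K_*$-algebras which commutes
  with the Adams operations. Then~$\Phi$ preserves~$A_*$, it is determined by
  its restriction to~$A_*$, and~$\Phi(c)\in\Gamma c$.
\end{proposition}

\begin{proof}
  The map~$\Phi$ preserves the invariants. Let~$\varphi$ be its restriction
  to~$A$. By Lemma~\ref{lem:functions}(a), there is a~$\beta$
  with~$\Phi(f)(1)=\varphi(f(\beta))$ for all~$f\in B_0$. Applied
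  to~$\psi^\alpha f$, this gives
  \[
    \Phi(f)(\alpha)=\varphi(f(\alpha\beta)).
  \]
  So~$\varphi$ and~$\beta$ determine~$\Phi$. For the
  function~$u/c\colon\alpha\mapsto\alpha$ we get~$\Phi(u/c)=\beta u/c$.
  Therefore~$\Phi(c)=\beta^{-1}c$, which recovers~$\beta$ from the restriction
  to~$A_*$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Three universal properties}\label{sec:universal}

We now describe the $\Eoo$ maps out of K-theory, out of the monoid ring
of~$\NN$, and out of a relatively perfect extension. Spaces of $\Eoo$ maps are
denoted by~$\Map$, and all limits and colimits of spectra are homotopy limits
and colimits.

\subsection{Background}

Let~$\K$ be $p$-adic complex K-theory with its standard $\Eoo$ structure and
Bott class~$u$. Smash products with~$\K$ are $p$-completed, which is the same
as $\K(1)$-localized, and~$\K_*F=\pi_*(\K\wedge F)$. This functor detects
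equivalences between $\K(1)$-local spectra. The following classical facts can
be found in~\cite{Hop14}. See also~\cite{Bou79} for~(K2),
and~\cite[Chapter~IX]{BMMS86} and~\cite[6.14]{BF15} for McClure's
theorem~(K4).

\begin{itemize}
\item[(K1)] We have~$\K_*\K=\C(\Gamma,\K_*)$. The Adams operations of the left
  factor act by translation, its Bott class is~$\alpha\mapsto\alpha u$, and
  the right factor provides the constants.
\item[(K2)] If~$F$ is $\K(1)$-local and~$\gamma$ is a topological generator
  of~$\Gamma$, then the unit~$F\to\K\wedge F$ is the fiber
  of~$\psi^\gamma-1\colon\K\wedge F\to\K\wedge F$.
\item[(K3)] If~$F$ is a $\K(1)$-local $\Eoo$ ring spectrum, there is a natural
  operation~$\theta$ on~$\pi_0F$ such that~$\theta(1)=0$
  and~$\psi(x)=x^p+p\theta(x)$ is a ring map. The class~$\theta(x)$ is the
  value of the total power~$\B\Sigma_{p+}\to F$ of~$x$ on a fixed element
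  of~$\pi_0L_{\K(1)}\B\Sigma_{p+}$.
\item[(K4)] If~$\PP(x)$ is the free $\K(1)$-local $\Eoo$ ring spectrum on a
  class~$x$ of degree zero, then~$\K_*\PP(x)$ is the $p$-completed polynomial
  algebra over~$\K_*$ on~$x,\theta x,\theta^2x,\dots$
\end{itemize}

\subsection{Maps out of K-theory}\label{sec:K}

Let~$R_*=R[c^{\pm1}]$ be either~$A_*$ or~$\K_*$, with~$c=u$ in the second case.

\begin{proposition}\label{prop:K}
  Let~$F$ be a $\K(1)$-local $\Eoo$ ring spectrum
  with~$\K_*F=\C(\Gamma,R_*)$ as graded rings, where the Adams operations are
  the translations and the Bott class is~$\alpha\mapsto\alpha c$. Then the unit
  identifies~$\pi_*F$ with~$R_*$, and~$j\mapsto j_*(u)/c$ is a homotopy
  equivalence from~$\Map(\K,F)$ to the discrete set~$\Gamma$.
\end{proposition}

\begin{proof}
  The first claim follows from~(K2) and Lemma~\ref{lem:functions}(c).

  For~$\beta\in\Gamma$, invert in~$\K\wedge F$ the characteristic functions of
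  the compact open neighborhoods of~$\beta$, and let~$F_\beta$ be the
  $p$-completion of the result. Before completion, the homotopy groups consist
  of the germs of continuous functions at~$\beta$. They are torsion-free, and
  they reduce to~$R_*/p$ modulo~$p$. Hence~$F\to F_\beta$ is an isomorphism on
  mod~$p$ homotopy, and so it is an equivalence.

  Now~$\Map(\K,F)\simeq\Map_F(\K\wedge F,F)$. By Lemma~\ref{lem:functions}(a),
  an $F$-algebra map~$\K\wedge F\to F$ induces evaluation at a unique
  point~$\beta$ on~$\pi_0$, and thus it sends the Bott class to~$\beta c$. The
  maps which belong to a given~$\beta$ are those which invert the idempotents
  above. By the universal properties of localization and completion, they form
  the space~$\Map_F(F_\beta,F)$, and this is contractible.
\end{proof}

By~(K1), this applies to~$F=\K$. The monoid~$\Map(\K,\K)$ is therefore
equivalent to the discrete group~$\Gamma$. In other words,~$\Gamma$ acts
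coherently on~$\K$ through $\Eoo$ maps, with~$\gamma$ sending~$u$
to~$\gamma u$.

\subsection{Maps out of a monoid ring}\label{sec:monoid}

Let~$\Sph[\NN]=\Sigma^\infty_+\NN$, and let~$q\in\pi_0\Sph[\NN]$ be the class
of the generator. The next result is known, see~\cite[Section~4]{LL}. We
include the proof.

\begin{proposition}\label{prop:monoid}
  Let~$F$ be a $\K(1)$-local $\Eoo$ ring spectrum with~$\pi_*F$ even. Then
  evaluation at~$q$ is a bijection
  \[
    \pi_0\Map(\Sph[\NN],F)\longrightarrow\{x\in\pi_0F\mid\theta(x)=0\}.
  \]
  The higher homotopy groups, at any base point, are $\ZZ_{(p)}$-modules.
\end{proposition}

\begin{proof}
  Let~$Q$ be the pushout of $\K(1)$-local $\Eoo$ ring spectra
  \[
    \xymatrix@C=50pt{
      \PP(y)\ar[r]^{y\,\mapsto\,\theta x}\ar[d]_{y\,\mapsto\,0}&\PP(x)\ar[d]\\
      L_{\K(1)}\Sph\ar[r]&Q.}
  \]
  The top map sends~$\theta^iy$ to~$\theta^{i+1}x$. By~(K4), it
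  makes~$\K\wedge\PP(x)$ the $p$-completion of a free
  $\K\wedge\PP(y)$-module with basis~$1,x,x^2,\dots$ By base
  change,~$\K\wedge Q$ is the $p$-completion of the free $\K$-module with the
  same basis.

  The total power of~$q$ is induced by a map of spaces~$\B\Sigma_p\to\NN$,
  which is constant with value~$p$. It is therefore~$q^p$ times the total power
  of~$1$, and~$\theta(q)=q^p\theta(1)=0$ in~$\pi_0L_{\K(1)}\Sph[\NN]$. A
  null-homotopy provides an $\Eoo$ map~$Q\to L_{\K(1)}\Sph[\NN]$
  with~$x\mapsto q$. In K-homology it takes a basis to a basis, so it is an
  equivalence.

  Mapping the pushout into~$F$ gives a fiber sequence of spaces
  \[
    \Map(\Sph[\NN],F)\longrightarrow\Omega^\infty F
    \stackrel{\theta}{\longrightarrow}\Omega^\infty F .
  \]
  As~$\pi_1F=0$, its long exact sequence proves the first claim. It also shows
  that each higher homotopy group of the fiber is the kernel or the cokernel of
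  an additive endomorphism of one of the $\ZZ_{(p)}$-modules~$\pi_{2m}F$.
\end{proof}

\subsection{Maps out of a relatively perfect extension}\label{sec:perfect}

Let~$d\geqslant0$ and~$P=\Sph[\NN^d]$. We write~$\ZZ[q]$
for~$\pi_0P=\ZZ[q_1,\dots,q_d]$, and~$\FF_p[q]$ for its reduction. An
$\FF_p[q]$-algebra is {\it relatively perfect} if its relative Frobenius is an
isomorphism. We need two flat examples: the field~$k$, with~$d=0$, and the
ring~$A/p$, with~$d=19$. The latter is relatively perfect because it is
reduced and the monomials in the~$q_j$ with exponents below~$p$ form a basis
over its subring of $p$-th powers.

\begin{theorem}\label{thm:Lurie}
  {\upshape(\cite{Lur18}, 5.2.1 and 5.2.5; see also \cite{Mao}, 2.1 and 2.4)}
  Let~$C$ be a flat and relatively perfect $\FF_p[q]$-algebra. There is a
  connective $p$-complete $\Eoo$ algebra~$\Sph_C$ over~$P$
  with~$\HH\FF_p\wedge\Sph_C\simeq\HH C$ such that
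  \[
    \Map_P(\Sph_C,F)\longrightarrow\Hom_{\FF_p[q]}(C,\pi_0F/p)
  \]
  is a homotopy equivalence for each $p$-complete $\Eoo$ algebra~$F$ over~$P$.
\end{theorem}

This is the case of the cited theorem in which the base is~$P$ and the ideal
is~$(p)$. Its hypotheses hold since~$\HH\FF_p\wedge P$ is an almost perfect
$P$-module and the Frobenius of~$\FF_p[q]$ is flat. The reference takes~$F$ to
be connective, and the general case follows by passing to the connective
cover.

We note two consequences. First, a lift of an $\FF_p$-basis of~$C$ gives a map
from a wedge of spheres to~$\Sph_C$ which is an isomorphism on mod~$p$
homology. So~$\Sph_C$ is the $p$-completion of this wedge. It follows
that~$\pi_0\Sph_C$ is a $p$-complete torsion-free lift of~$C$, and
that~$\K_*\Sph_C=(\pi_0\Sph_C)[u^{\pm1}]$. In particular,~$\pi_0\Sph_k=W$.

Second, let~$F$ be any $p$-complete $\Eoo$ ring spectrum. Then the square
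\begin{equation}\label{eq:square}
  \vcenter{\xymatrix{
    \Map(\Sph_C,F)\ar[r]\ar[d]&\Map(P,F)\ar[d]\\
    \Hom(\pi_0\Sph_C,\pi_0F)\ar[r]&\Hom(\ZZ[q],\pi_0F)}}
\end{equation}
is homotopy cartesian, where the bottom row consists of sets of ring maps.
Indeed, fix a point of~$\Map(P,F)$, and apply the theorem both to~$F$ and to
the Eilenberg--Mac\,Lane spectrum of~$\pi_0F$. This identifies both horizontal
fibers with~$\Hom_{\FF_p[q]}(C,\pi_0F/p)$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{$\Eoo$ structures on K3 spectra}\label{sec:structures}

In this section, we prove the main theorem. A {\it realization} of~$B_*$ is a
$\K(1)$-local $\Eoo$ ring spectrum~$F$ together with an
isomorphism~$\K_*F\cong B_*$ of $\theta$-algebras with Adams operations
over~$\K_*$.

\subsection{The construction}

\begin{definition}\label{def:E}
  The $\K(1)$-local $\Eoo$ ring spectrum~$E=E(X,L)$ is
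  \[
    E=\holim_n\;\K\wedge\Sph_k\wedge(M/p^nM)_+ .
  \]
\end{definition}

The $n$-th term has homotopy ring~$W[M/p^nM][u^{\pm1}]$, and the transition
maps are surjective. By~\eqref{eq:groupring}, we have~$\pi_*E=A[u^{\pm1}]$,
which we identify with~$A_*$ by~$u\mapsto c$.

From now on~$d=19$. The elements~$q_1,\dots,q_{19}$ of~$M$ define an $\Eoo$
map~$P\to E$. By Theorem~\ref{thm:Lurie}, it extends to a
map~$\Sph_{A/p}\to E$ which induces the identity of~$A/p$. The $\K$-linear
extension of this map is an isomorphism on mod~$p$ homotopy between
$p$-complete spectra. So it is an equivalence of $\Eoo$ ring spectra
\begin{equation}\label{eq:coproduct}
  \K\wedge\Sph_{A/p}\stackrel{\simeq}{\longrightarrow}E,
\end{equation}
and it identifies~$\pi_0\Sph_{A/p}$ with~$A$.

\begin{proposition}\label{prop:realization}
  The spectrum~$E$ is a realization of~$B_*$.
\end{proposition}

\begin{proof}
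  By~\eqref{eq:coproduct}, the $\K$-module~$E$ is the $p$-completion of a free
  one. Hence~$\K_*E$ is the $p$-completion of~$\K_*\K\otimes_{\K_*}A_*$.
  By~(K1), this is~$\C(\Gamma,A_*)$, with the required Adams operations and
  Bott class.

  Consider the operation~$\psi$ on~$\pi_0E=A$. By naturality
  for~$\K\wedge\Sph_k\to E$, it restricts to a lift of Frobenius on~$W$, and
  there is only one such lift. By Proposition~\ref{prop:monoid}, it sends~$q_j$
  to~$q_j^p$. Like every lift of Frobenius on~$A$, it preserves the maximal
  ideal and so is continuous. Therefore it is the Katz lift. By naturality
  for~$E\to\K\wedge E$ and Lemma~\ref{lem:functions}(b), the operation~$\psi$
  on~$\K_0E$ is the pointwise Katz lift. This determines~$\theta$.
\end{proof}

Since~$E$ is a $\K$-algebra, its formal group is the multiplicative one. So is
the formal Brauer group of the universal family, as it deforms a formal group
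of height one over the algebraically closed field~$k$. Thus~$E$ underlies a K3
spectrum in the sense of~\cite{Szy10}.

\subsection{Maps and uniqueness}

\begin{proposition}\label{prop:maps}
  For every realization~$F$ of~$B_*$, the assignment~$f\mapsto\K_*f$ is a
  bijection from~$\pi_0\Map(E,F)$ to the set of endomorphisms of~$B_*$.
\end{proposition}

\begin{proof}
  By Proposition~\ref{prop:K}, the $\Eoo$ map~$F\to\K\wedge F$
  identifies~$\pi_*F$ with~$A_*$, and it respects~$\theta$.
  By~\eqref{eq:coproduct},
  \begin{equation}\label{eq:product}
    \Map(E,F)\simeq\Map(\K,F)\times\Map(\Sph_{A/p},F).
  \end{equation}
  The first factor is~$\Gamma$, by Proposition~\ref{prop:K} again. For the
  second factor we use the square~\eqref{eq:square}, in
  which~$\Map(P,F)\simeq\Map(\Sph[\NN],F)^{19}$. The bottom row is discrete, so
  the square remains cartesian on~$\pi_0$. By Proposition~\ref{prop:monoid},
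  the components of the second factor therefore correspond to the ring
  maps~$A\to A$ which send the~$q_j$ into the kernel of~$\theta$.
  Altogether,~$f\mapsto\pi_*f$ is a bijection from~$\pi_0\Map(E,F)$ to the set
  of graded ring maps~$\varphi\colon A_*\to A_*$ with
  \begin{equation}\label{eq:conditions}
    \varphi(c)\in\Gamma c\qquad\text{and}\qquad
    \theta(\varphi(q_j))=0\quad\text{for }j=1,\dots,19.
  \end{equation}

  As~$\pi_*f$ is the restriction of~$\K_*f$ to~$A_*$, injectivity follows. For
  surjectivity, let~$\Phi$ be an endomorphism of~$B_*$. Its restriction
  to~$A_*$ satisfies~\eqref{eq:conditions}, by Proposition~\ref{prop:endo} and
  because~$\theta(q_j)=0$. So this restriction is~$\pi_*f$ for some~$f$.
  Then~$\K_*f$ and~$\Phi$ agree on~$A_*$, and they are equal by
  Proposition~\ref{prop:endo}.
\end{proof}

We arrive at Theorem~4.2.1 and Proposition~5.2.1 of~\cite{Szy09}.

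\begin{theorem}\label{thm:main}
  Let~$(X,L)$ be an ordinary $p$-primitively polarized K3 surface.
  Then~$E(X,L)$ is an even periodic $\K(1)$-local $\Eoo$ ring spectrum with
  \[
    \pi_{2n}E(X,L)\cong\HH^0(S_L,\omega^{\otimes n})
    \quad\text{and}\quad
    \K_{2n}E(X,L)\cong\HH^0(T_L,\omega^{\otimes n}),
  \]
  the latter as $\theta$-algebras with Adams operations. Any other
  $\K(1)$-local $\Eoo$ ring spectrum with this K-homology is equivalent
  to~$E(X,L)$ as an $\Eoo$ ring spectrum. Every endomorphism of the
  $\theta$-algebra with Adams operations is induced by an $\Eoo$ self-map
  of~$E(X,L)$, which is unique up to homotopy.
\end{theorem}

\begin{proof}
  The homotopy groups were computed after Definition~\ref{def:E}, and the
  K-homology in Proposition~\ref{prop:realization}. If~$F$ is another
  realization, Proposition~\ref{prop:maps} provides an $\Eoo$ map~$E\to F$
  which induces the identity of~$B_*$, and such a map is an equivalence. The
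  last statement is the case~$F=E$ of the same proposition.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Symmetries}\label{sec:symmetries}

It remains to let~$G=\Aut(X,L)$ act. This group is called {\it tame} if its
order is prime to~$p$. An {\it action} on~$E$ is a map~$\B G\to\B\!\Aut(E)$,
where~$\Aut(E)$ is the space of $\Eoo$ self-equivalences, and a {\it homotopy
action} is a homomorphism~$G\to\pi_0\Aut(E)$.

\subsection{The action of the automorphism group}

The following contains Theorems~5.2.3 and~5.3.1 of~\cite{Szy09}. In the second
of these, tameness is assumed for the existence of the action.

\begin{theorem}\label{thm:action}
  The group~$\Aut(X,L)$ acts on~$E(X,L)$ through $\Eoo$ maps, inducing the
  geometric action on K-homology. The underlying homotopy action is the only
  one with this property. If the group is tame, then the action itself is
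  unique up to equivalence.
\end{theorem}

\begin{proof}
  Let~$G$ act on~$\K$ through~$\chi\colon G\to\Gamma$, trivially on~$\Sph_k$,
  and on the tower of groups~$M/p^nM$ through its action on~$M$. This gives an
  action on the limit~$E$ in Definition~\ref{def:E}. The induced action
  on~$\pi_*E=A_*$ is $W$-linear, is the given one on~$M$, and multiplies~$c$
  by~$\chi$. So it is the action from Section~\ref{sec:A}. By
  Proposition~\ref{prop:endo}, the action on~$\K_*E=B_*$ is the geometric one.
  The homotopy action is unique by Proposition~\ref{prop:maps}.

  For the last claim we argue as in~\cite{Coo78}. By~\eqref{eq:product}
  and~\eqref{eq:square}, the higher homotopy groups of~$\Aut(E)$ are those
  of~$\Map(P,E)$, and these are $\ZZ_{(p)}$-modules by
  Proposition~\ref{prop:monoid}. If~$G$ is tame, its cohomology with
  coefficients in them vanishes in positive degrees. Induction along the
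  Postnikov tower of~$\B\!\Aut(E)\to\B\pi_0\Aut(E)$ then shows that the space
  of lifts of the homotopy action is connected and simply connected.
\end{proof}

\subsection{Example: a wild Kummer surface}

Wild groups do occur on the ordinary locus. Let~$p=3$, let~$Y$ be an ordinary
elliptic curve, and let~$X$ be the Kummer surface of~$Y\times Y$. Frobenius is
bijective on~$\HH^2(X,\OO_X)\cong\HH^1(Y,\OO_Y)^{\otimes2}$, so~$X$ is
ordinary. An element of order~$3$ in~$\operatorname{SL}_2(\ZZ)$ induces an
automorphism~$g$ of order~$3$ of~$X$. The product of the three translates of an
ample line bundle is $g$-invariant. Since the Picard group is free of finite
rank, this product is a power of a primitive ample line bundle~$L$, which is
again invariant. Then~$\Aut(X,L)$ is not tame, and Theorem~\ref{thm:action}
still provides an action on~$E(X,L)$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

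\end{document}
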